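\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTAD}{\mathrm{OPT_{AD}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dens}{\mathrm{density}}
\newcommand{\slbr}{\ensuremath{\mathsf{SLBR}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sg}{\sigma}
\newcommand{\ld}{\lambda}

\title{The Price and Approximability of Machine Reservations\\ in Stochastic Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic load balancing with reservations, each job reserves at most $k$ of the $m$ machines before the job sizes are known, and must later run on one of them. Alem\'an Espinosa, Garg, Ibrahimpur, Olver and Swamy showed that on identical machines, two reservations per job bring the expected makespan within a factor $15$ of the omniscient optimum.

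We lower this factor to $5/2+o(1)$ with two reservations and to $2+o(1)$ with three. The factor $2$ is optimal, even with $\frac14\ln m$ reservations. For related machines, we give a deterministic $O(1)$-approximation algorithm for every $k$; the best previous ratio was $O(\log m/\log\log m)$. This also derandomizes the two-choice theorem for independent jobs. Finally, we show that these results have limits. On restricted machines, the price of $k$-reservation is $\Theta(\log m/\log\log m)$ for every fixed $k$. On unrelated machines, no constant-factor approximation exists for any fixed $k\ge2$ unless $\mathrm{P}=\mathrm{NP}$, although one exists for $k=1$.
\end{abstract}

\section{Introduction}

In \emph{stochastic load balancing}, jobs whose sizes are random variables with known distributions must be placed on $m$ machines so that the expected maximum load, or \emph{makespan}, is small. The best assignment fixed in advance can be approximated within a constant factor, even on unrelated machines~\cite{KRT00,GKNS21}. However, it can be worse by a factor of $\Omega(\log m/\log\log m)$ than an assignment that reacts to the realized sizes~\cite{GKNS21}.

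Alem\'an Espinosa, Garg, Ibrahimpur, Olver and Swamy~\cite{AGI26} recently proposed an intermediate model, in which each job commits in advance to a short list of machines. Their main theorem is that on identical machines, lists of length two lose only a constant factor against full flexibility. They asked whether this theorem can be derandomized, whether it extends to restricted machines, whether related machines admit a true $O(1)$-approximation, and what can be done on unrelated machines.

\subsection{Our Contributions}

We determine the asymptotically optimal constant on identical machines for lists of any fixed length at least three, come within a factor $5/4$ of it for length two, and give answers to the four questions above.

\subsubsection{Problem Description.}
An instance of \emph{stochastic load balancing with reservations} (\slbr) consists of $m$ machines, an integer $k$, and jobs $j$ with random processing-time vectors $(P_{ij})_{i\in[m]}$. A \emph{$k$-reservation} $\sg$ gives each job a nonempty set $\sg(j)$ of at most $k$ machines. An assignment is \emph{consistent} with $\sg$ if it runs each job $j$ on a machine of $\sg(j)$. For a realization $p$, let $\cost(\sg;p)$ be the least makespan of a consistent assignment, and let $\cost(\sg)=\E[\cost(\sg;P)]$.

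We write $\OPT_k$ for the least cost of a $k$-reservation. The \emph{omniscient optimum} is $\OPT_m$, and the \emph{price of $k$-reservation} is the worst-case value of $\OPT_k/\OPT_m$. The \emph{adaptive optimum} $\OPTAD$ is the least expected makespan of a policy that assigns the jobs one at a time and learns each size after assigning that job.

Machines are \emph{identical} if $P_{ij}=P_j$, \emph{related} if $P_{ij}=P_j/s_i$ for given speeds $s_i$, and \emph{restricted} if job $j$ takes time $P_j$ on a given set of machines and cannot run elsewhere. With no assumption they are \emph{unrelated}. Jobs are independent unless we say otherwise. In computational statements, distributions have finite support and are listed explicitly.

\subsubsection{Our Results.}
For identical machines, the proof in~\cite{AGI26} gives a random $2$-reservation of expected cost at most $15\cdot\OPT_m$. Our first theorem sharpens this. The $o(1)$ terms depend only on $m$.

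\begin{theorem}\label{thm:identical}
Consider $m$ identical machines.
\begin{enumerate}[(a)]
\item There is a random $3$-reservation $\sg$ with $\E[\cost(\sg)]\le(2+o(1))\,\OPT_m$.
\item There is a random $2$-reservation $\sg$ with $\E[\cost(\sg)]\le(5/2+o(1))\,\OPT_m$.
\item There is an instance with i.i.d.\ jobs in which $\OPT_k\ge(2-o(1))\,\OPT_m$ for all $k\le\frac14\ln m$.
\end{enumerate}
The reservations in (a) and (b) can be sampled efficiently without knowing the distributions, and their guarantees hold for arbitrarily correlated jobs.
\end{theorem}

Thus the price of $k$-reservation is $2\pm o(1)$ throughout the range $3\le k\le\frac14\ln m$.

On related machines the price is unbounded for every fixed $k$~\cite{AGI26}, so the right benchmark is $\OPT_k$. The known guarantees are an $O(\log m/\log\log m)$-approximation, and a random reservation of expected cost $O(\OPT_k)$ that uses $2k$ machines per job~\cite{AGI26}. We improve on both.

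\begin{theorem}\label{thm:related}
There is a deterministic polynomial-time algorithm that, given an \slbr{} instance on related machines, computes a $k$-reservation of cost $O(\OPT_k)$. The constant does not depend on $k$.
\end{theorem}

It is shown in~\cite{AGI26} that $\OPT_2=O(\OPT_m)$ on identical machines and $\OPT_2=O(\OPTAD)$ on related machines. The case $k=2$ of Theorem~\ref{thm:related} therefore derandomizes both results.

\begin{corollary}
For independent jobs, one can deterministically compute in polynomial time a $2$-reservation of cost $O(\OPT_m)$ on identical machines, and of cost $O(\OPTAD)$ on related machines.
\end{corollary}

One would like to extend the constant price to restricted machines, and the constant approximation ratio to unrelated machines. Neither is possible.

\begin{theorem}\label{thm:restricted}
There are instances on $m$ restricted machines with $\OPT_m\le\OPTAD\le5$ and $\OPT_k=\Omega\bigl(\log m/(k^2\log\log m)\bigr)$. For every fixed $k$, the price of $k$-reservation on restricted machines is $\Theta(\log m/\log\log m)$.
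\end{theorem}

\begin{theorem}\label{thm:unrelated}
For every fixed $k\ge2$, \slbr{} on unrelated machines has no polynomial-time constant-factor approximation algorithm unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\subsection{Related work}

The closest work is~\cite{AGI26}. For related machines we reuse three of its ingredients: the smoothing of speeds (which builds on~\cite{IKPS18}), the decomposition of a job according to its reserved speed classes, and the application of the rounding theorem of~\cite{LOSZ20}. Its linear program has integrality gap $\Theta(\log m/\log\log m)$. We strengthen that program with effective sizes, the tool behind the $O(1)$-approximations for $k=1$ of Kleinberg, Rabani and Tardos~\cite{KRT00} and Gupta, Kumar, Nagarajan and Shen~\cite{GKNS21}.

For unit jobs on identical machines, offline allocation with random choices goes back to~\cite{ABKU99}. It is now well understood through orientability thresholds (see, e.g.,~\cite{DGM10,FP12}) and the limiting density of sparse random graphs~\cite{AS16}. We use the standard peeling method from this area~\cite{Mol05}. The difficulty in Theorem~\ref{thm:identical} is to handle arbitrary sizes without loss.

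Kenthapadi and Panigrahy~\cite{KP06} and Bansal, Prabhu, Singla and Sundaram~\cite{BPSS26} study unit jobs drawn from the edges of a given graph. They identify two causes of a large offline optimum: repeated edges, and unbalanced bipartite subgraphs. Theorem~\ref{thm:restricted} exploits a hypergraph form of the first, and our new LP constraints are a weighted form of the second. The observation that removing the first few edges at each vertex of the larger side leaves a subcritical graph also appears in~\cite{BPSS26}. In our setting the graph must be designed, and the jobs have general sizes.

Theorem~\ref{thm:unrelated} starts from the rainbow-coloring hardness of Guruswami and Lee~\cite{GL18}. Its layers of nested intervals are modeled on the reduction of Chuzhoy and Naor~\cite{CN06} for machine minimization.

\section{Technical Overview}

\subsection{The Price of Reservation for Identical Machines}
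We replace a job of size $p$ by a unit job that is present with probability $p$. Averaging assignments of the unit jobs gives a fractional assignment of the original ones, and rounding it adds at most one job to each machine. With two random choices the fractional load is at most $3/2+o(1)$, which gives the factor $5/2$.

This argument cannot reach $2$, because the fractional load can exceed $1$. With three choices we first place the $m$ largest jobs integrally. Some machines must take two of them and may have no room left. We confine these machines to a fixed quarter $A$, and give each job two choices outside $A$. The remaining jobs are small enough that the rounding error fits in the remaining capacity.

\subsection{An $O(1)$-Approximation for Related Machines}
Suppose a job reserves a single machine in a speed class. If that machine is overloaded, the job can escape only to a faster class. If the faster classes have a $1/\ld$ fraction of the processing power, then only about a $1/\ld$ fraction of the machines may overflow. Effective size with parameter $\ld$ expresses this requirement linearly, so we add one such constraint for each pair of classes.

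After rounding, a reserved machine has two roles. It is the \emph{home} for one range of the job's sizes, and it takes the overflow from the next smaller range. Homes must be balanced in effective size, while the graph along which jobs overflow must have few cycles. Each of our three selection rules excludes at most a quarter of the options, so a greedy algorithm can obey all of them.

\subsection{Restricted and Unrelated Machines}
On restricted machines, a job may need all $\log m$ machines on a leaf-to-root path of a tree. Any $k$-reservation then gives many jobs the same $k$ machines.

On unrelated machines, we describe a job by two scales: how rarely it appears, and how rarely it can afford to overflow. These act as the endpoints of an interval, and jobs on a machine interfere when their intervals meet. Two reservations are enough to encode a hard interval-selection problem.

\section{Preliminaries}

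\subsection{Density and Sampling}
Given a reservation $\sg$, a machine set $R$ \emph{contains} job $j$ if $\sg(j)\subseteq R$. For a set $S$ of unit jobs, $\dens(S)$ is the maximum, over nonempty $R$, of the number of jobs of $S$ contained in $R$ divided by $|R|$. By max-flow min-cut, this is the least makespan of a consistent fractional assignment of $S$ to unit-speed machines. We also use the rounding theorem of~\cite{LST90}: a fractional assignment can be made integral within its support, increasing the load of each machine by at most the largest job size.

\begin{lemma}\label{lem:sample}
Consider unit-speed machines, a reservation $\sg$, and sizes $p_j\in[0,g]$. Let $S$ include each job $j$ independently with probability $p_j/g$. Let $y$ be a consistent fractional assignment of $S$, possibly depending on further randomness. Then there is a consistent integral assignment of all jobs in which each machine $i$ has load at most $g\,\E[\sum_{j\in S}y_{ij}]+\max_jp_j$. In particular, if $g=1$ then $\cost(\sg;p)\le1+\E_S[\dens(S)]$.
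\end{lemma}
\begin{proof}
For $p_j>0$, put $x_{ij}=\E[y_{ij}\mid j\in S]$. This is a consistent fractional assignment with $\sum_jp_jx_{ij}=g\,\E[\sum_{j\in S}y_{ij}]$. Now round it.
\end{proof}

\subsection{Exceptional Jobs and Effective Sizes}
The next two lemmas are variants of facts from~\cite{KRT00}. We prove the forms that we need.

\begin{lemma}\label{lem:exc}
If the $Y_j$ are independent, take values in $\{0\}\cup[1,\infty)$, and satisfy $\E[\max_jY_j]\le1/4$, then $\sum_j\E[Y_j]\le1/3$.
\end{lemma}
\begin{proof}
All the $Y_j$ vanish with probability at least $3/4$. Hence
$\E[\max_jY_j]\ge\sum_j\E[Y_j]\Pr[Y_{j'}=0\ \forall j'\ne j]\ge\frac34\sum_j\E[Y_j]$.
\end{proof}

For $\ld\ge2$ and a random variable $X\in[0,1]$, define the \emph{effective size}
\[
\beta_\ld(X)=3\log_\ld\E[\ld^{X/3}].
\]
It is nondecreasing in $\ld$ and satisfies $\E[X]\le\beta_\ld(X)\le1$. For $\ld\le4$, the inequality $\ld^{X/3}\le1+(\ld^{1/3}-1)X$ gives $\beta_\ld(X)\le2\E[X]$. We treat effective sizes as exactly computable; a small relative error affects only the constants.

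\begin{lemma}\label{lem:eff}
Let $X_1,\dots,X_n\in[0,1]$ be independent, $Y=\sum_jX_j$, and $b=\sum_j\beta_\ld(X_j)$.
\begin{enumerate}[(i)]
\item $\Pr[Y\ge b+3t]\le\ld^{-t}$ for all $t\ge0$.
\item If $b>6$, then $\Pr[Y\ge2]>1/(2\ld)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\E[\ld^{Y/3}]=\ld^{b/3}$, so (i) is Markov's inequality. For (ii), suppose $q=\Pr[Y\ge2]\le1/(2\ld)$. Reveal the variables in order, and close a block whenever its sum reaches $2$. Each block has sum less than $3$, and given the past, a new block closes with probability at most $q$. Thus $\Pr[Y\ge3t]\le q^t$ for integers $t\ge0$. It follows that $\ld^{b/3}\le\sum_{t\ge0}\ld^{t+1}q^t\le2\ld\le\ld^2$, so $b\le6$.
\end{proof}

\section{Identical Machines}

We prove Theorem~\ref{thm:identical} in this section. For parts (a) and (b), it suffices to bound $\E_\sg[\cost(\sg;p)]$ for each fixed $p$ whose optimal makespan is $1$, and then scale and average over $P$. For such a $p$, all sizes are at most $1$, their sum is at most $m$, and at most $m$ of them exceed $1/2$. We treat an arbitrary sequence of such vectors with $m\to\infty$, so the error terms are uniform in $p$. We write w.h.p.\ for ``with probability $1-o(1)$''.

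\subsection{Sparse Random Reservations}

\begin{lemma}\label{lem:sparse}
\begin{enumerate}[(i)]
\item If $N$ unit jobs each pick two of $n$ machines independently and uniformly, then their density has second moment $O((1+N/n)^2)$.
\item Fix $r\in\{2,3\}$ and $\gamma\ge1$ with $(r-1)\gamma>1$. Suppose at most $3m$ jobs each make $r$ independent picks, each uniform over a set of at least $m/5$ machines. There is a constant $\varepsilon>0$ such that w.h.p.\ every set $R$ of at most $\varepsilon m$ machines contains at most $\gamma|R|$ jobs.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Density is subadditive, so by splitting the jobs into batches we may assume $N\le n$. For an integer $t\ge4$, the density exceeds $t$ with probability at most
\[
\sum_{1\le s\le n/t}\binom ns\binom n{ts}\Bigl(\frac sn\Bigr)^{2ts}
\le\sum_{1\le s\le n/t}\Bigl[\frac{\euler n}{s}\Bigl(\frac{\euler s}{tn}\Bigr)^t\Bigr]^s
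\le\sum_{s\ge1}\bigl[\euler t(\euler/t^2)^t\bigr]^s\le2^{-t}.
\]
(ii) Let $C=3\euler\cdot5^r$ and $t=\lceil\gamma s\rceil$. A fixed set of $s$ machines contains at least $t$ jobs with probability at most $\binom{3m}{t}(5s/m)^{rt}\le(C(s/m)^{r-1})^t$. For small $\varepsilon$, the union bound is therefore at most $\sum_{1\le s\le\varepsilon m}[\euler C^\gamma(s/m)^{(r-1)\gamma-1}]^s=o(1)$.
\end{proof}

Both of our reservations include two uniform picks from a fixed set of at least $3m/4$ machines. By Lemma~\ref{lem:sample} and Lemma~\ref{lem:sparse}(i), $\E_\sg[\cost(\sg;p)^2]=O(1)$. By Cauchy--Schwarz, events of probability $o(1)$ then contribute $o(1)$ to the expected cost. The same holds for the densities of the samples used below.

We view jobs as (hyper)edges on the machines. Given integer capacities, \emph{peeling} repeatedly finds a machine that lies in no more remaining jobs than its capacity, assigns those jobs to it, and deletes them and the machine. What is left is the \emph{core}. Each machine in the core has received no job, and its degree in the core exceeds its capacity.

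We use the following standard \emph{tree argument} three times (cf.~\cite{Mol05}). Consider a class of subgraphs defined by conditions on the degrees of vertices and of adjacent pairs of vertices. For fixed $t$, the radius-$t$ ball around a random machine converges in distribution to the first $t$ generations of a Poisson Galton--Watson tree. If a machine lies in a subgraph of the class, then it lies in a subgraph of its ball that meets the conditions away from the boundary. By K\"onig's lemma, the probability of the latter event in the tree tends, as $t\to\infty$, to the probability that the root lies in a subtree of the class. If that probability is $0$, then by Markov's inequality, w.h.p.\ only $o(m)$ machines lie in subgraphs of the class.

Let $\Psi_t(\mu)$ be the probability that a Poisson variable of mean $\mu$ is at least $t$.

\subsection{Three Reservations}

Fix a set $A$ of $\lfloor m/4\rfloor$ machines, and let $B$ be its complement. Each job reserves one uniform machine from $A$ and two uniform machines from $B$, all independently.

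\begin{lemma}\label{lem:big}
For $m$ jobs with such reservations, w.h.p.\ there is a consistent assignment with at most two jobs on each machine of $A$, at most one job on each machine of $B$, and at most $9m/16$ jobs on $B$ in total.
\end{lemma}
\begin{proof}
Peel with capacity $2$ on $A$ and $1$ on $B$. In the limiting tree, a vertex has a Poisson number of child edges, with mean $4$ in $A$ and $8/3$ in $B$. Let $x$ and $y$ be the probabilities that a vertex of $A$ and of $B$, respectively, is the root of a subtree in which every vertex has at least as many child edges as its capacity. Then $x=\Psi_2(4y^2)$ and $y=\Psi_1(8xy/3)<1$. If $y>0$, this gives $F(y)=G(y)$, where
\[
F(y)=\frac{-\ln(1-y)}{y}=\sum_{n\ge0}\frac{y^n}{n+1},\qquad G(y)=\tfrac83\,\Psi_2(4y^2).
\]
We check that $F>G$ on $(0,1)$. The function $F$ is convex and $F(y)\ge1+y/2$. The function $G$ is increasing, with $G(0.5)<0.71$ and $G(0.62)<1.22$. This settles $y\le0.62$. On $[0.62,1)$, the derivative $G'(y)=\frac{256}3y^3\euler^{-4y^2}$ is decreasing, so $G$ is concave. To four decimals,
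\[
F(0.78)=1.9412,\quad F'(0.78)=3.3388,\quad G(0.8)=1.9328,\quad G'(0.8)=3.3775.
\]
The two tangent lines show that $G(y)\le1.94+3.36(y-0.8)$ and $F(y)\ge2+3.36(y-0.8)$ on this interval.

Hence $x=y=0$, and w.h.p.\ the core has $o(m)$ machines. By Lemma~\ref{lem:sparse}(ii) with $r=3$ and $\gamma=1$, and Hall's theorem, the jobs of the core can be matched to distinct machines of the core.

Finally, move jobs from $B$ to their machine in $A$ whenever it has room. A machine of $A$ reserved by $D$ jobs then holds $\min(2,D)$ jobs. The total on $A$ has mean $(2-6\euler^{-4})m/4+o(m)$, and one job's reservation affects it by at most $1$. So w.h.p.\ it exceeds $7m/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identical}(a)]
Call the $m$ largest jobs \emph{big}, adding jobs of size $0$ if necessary, and let $u\in[0,1]$ be their average size. The other jobs are \emph{small}. Each has size at most $q=\min(u,1/2)$, and their total size is at most $(1-u)m$. Passing to a subsequence, we may assume that $u$ converges.

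The reservations of the big jobs are i.i.d. We may therefore generate $m$ reservations, apply Lemma~\ref{lem:big}, and only then match the reservations to the big jobs by a uniformly random bijection. Each machine of $A$ gets load at most $2$, and will get nothing more. Let $z_i\le1$ be the load of $i\in B$. The sum of the $z_i$ is a sum of at most $9m/16$ sizes sampled without replacement, so w.h.p.\ it is at most $\frac34u|B|+o(m)$.

We place the small jobs on $B$ using Lemma~\ref{lem:sample} with $g=(2-q)/3\ge1/2$. Let $S$ be the sample. Independently, \emph{mark} each $i\in B$ with probability $z_i$. Put $c_i=1$ if $i$ is marked and $c_i=3$ otherwise. Let $\rho$ be least such that $S$, viewed as unit jobs, has a consistent fractional assignment to $B$ with load at most $\rho c_i$ on each $i$. By Lemma~\ref{lem:sample}, the final load of $i\in B$ can be made at most
\[
z_i+g\,\E[\rho c_i]+q\ \le\ z_i+g(3-2z_i)+q+3g\,\E[(\rho-1)^+]\ \le\ 2+2\,\E[(\rho-1)^+],
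\]
where the expectations are over $S$ and the marks. Now include the randomness of $\sg$ as well. Since $\rho$ is at most the density of $S$ on $B$, its second moment is $O(1)$. It remains to show that for each fixed $\eta>0$, w.h.p.\ $\rho\le1+\eta$.

The jobs of $S$ form a uniformly random multigraph on $B$ that is independent of the marks. W.h.p., up to $o(1)$ terms, its average degree is at most $d$ and the marked fraction is at most $f$, where
\[
d=\frac{8(1-u)}{2-q}\le4,\qquad f=\frac{3u}4,\qquad df\le4u(1-u)\le1.
\]
Adding edges or marks can only increase $\rho$, so we may assume that these values are attained in the limit. Peel with capacities $c_i$. Define survival in the limiting tree as in Lemma~\ref{lem:big}. The mean number $\mu$ of surviving children of a vertex satisfies
\[
\mu=df\,\Psi_1(\mu)+d(1-f)\Psi_3(\mu)=df\,\bigl(\Psi_1(\mu)-\Psi_3(\mu)\bigr)+d\,\Psi_3(\mu)\le\Psi_1(\mu)+3\Psi_3(\mu).
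\]
On the other hand, for $\mu>0$,
\[
\euler^\mu\bigl(\mu-\Psi_1(\mu)-3\Psi_3(\mu)\bigr)=\frac{\mu^2}2+\sum_{n\ge3}\frac{(n-4)\mu^n}{n!}\ge\mu^2\Bigl(\frac12-\frac\mu6+\frac{\mu^3}{120}\Bigr)>0,
\]
since the cubic has its minimum, which exceeds $0.2$, at $\mu^2=20/3$. Thus $\mu=0$, and w.h.p.\ the core has $o(m)$ machines. By Lemma~\ref{lem:sparse}(ii) with $r=2$, its density is at most $1+\eta$. As all $c_i\ge1$, we get $\rho\le1+\eta$.
\end{proof}

\subsection{Two Reservations}

\begin{proof}[Proof of Theorem~\ref{thm:identical}(b)]
As in~\cite{AGI26}, each job reserves two independent uniform machines. Let $S$ be the sample of Lemma~\ref{lem:sample} with $g=1$. It suffices to show that w.h.p.\ $\dens(S)\le3/2$. W.h.p.\ $|S|\le m+o(m)$, so by adding edges we may assume that the average degree tends to $2$.

Call a subgraph \emph{tight} if all its degrees are at least $2$ and no two adjacent vertices both have degree $2$. A minimal set $R$ containing more than $\frac32|R|$ edges induces a tight subgraph. Otherwise we could delete one vertex and at most one edge, or two vertices and at most three edges. By Lemma~\ref{lem:sparse}(ii), it is enough to show that only $o(m)$ vertices lie in tight subgraphs.

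In the limiting tree, call a vertex \emph{alive} if it is the root of a subtree in which every vertex has a child, and no parent and child both have exactly one child. Call it \emph{strong} if it can be given at least two children in such a subtree. A vertex is strong exactly when it has at least two alive children. It is alive but not strong exactly when it has just one alive child and that child is strong. So the probabilities $z$ of being alive and $w$ of being strong satisfy $w=\Psi_2(2z)$ and $z=w+2w\euler^{-2z}$.

With $\mu=2z$, this reads $\mu=2\Psi_2(\mu)(1+2\euler^{-\mu})$. But for $\mu>0$,
\[
\euler^{2\mu}\bigl(\mu-2\Psi_2(\mu)(1+2\euler^{-\mu})\bigr)=\mu+\sum_{n\ge2}\frac{(n-4)2^{n-1}+2n-2}{n!}\,\mu^n\ge\mu\Bigl(1-\mu+\frac{\mu^3}4\Bigr)>0,
\]
since the cubic has its minimum, which exceeds $0.2$, at $\mu^2=4/3$. Hence $z=0$, and the tree argument applies.
\end{proof}

\subsection{Lower Bound}

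\begin{proof}[Proof of Theorem~\ref{thm:identical}(c)]
Take $m^2$ jobs, each of size $1$ with probability $(1-m^{-1/3})/m$ and of size $0$ otherwise. The number $N$ of unit jobs has mean $m-m^{2/3}$ and variance at most $m$. So w.h.p.\ $m-2m^{2/3}\le N\le m$, and $\OPT_m=\E\lceil N/m\rceil=1+o(1)$.

Fix a $k$-reservation, and let $I$ count the machines that are reserved by no unit job. On average a machine is reserved by at most $km$ jobs. By convexity, $\E[I]\ge m(1-1/m)^{km}\ge(1-o(1))m^{3/4}$. One job changes $I$ by at most $k$, so the Efron--Stein inequality bounds the variance of $I$ by $k^2m$. Hence w.h.p.\ $N>m-I$, and some machine must take two unit jobs.
\end{proof}

\section{An $O(1)$-Approximation Algorithm for Related Machines}

We prove Theorem~\ref{thm:related} in this section. We start from the following reduction.

\begin{lemma}[Smoothing~\cite{AGI26}]
Any $m$ related machines can be replaced, in deterministic polynomial time, by $O(m^2)$ machines forming classes $C_1,\dots,C_L$ as follows. Class $C_\ell$ has $m_\ell$ machines of speed $s_\ell$, the speeds $s_1>\dots>s_L$ are powers of $2$, and $m_\ell s_\ell\ge\sum_{h<\ell}m_hs_h$. The value $\OPT_k$ grows by at most a constant factor, and a $k$-reservation on the new machines can be efficiently mapped to one on the old machines of no greater cost.
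\end{lemma}

We assume that the machines have this form, and put $V_\ell=\sum_{h\le\ell}m_hs_h$. Then $2V_{\ell-1}\le V_\ell\le2m_\ell s_\ell$ and $m_\ell\ge2^{\ell-1}$, so $L=O(\log m)$. For $0\le h\le\ell$, define
\[
u_{\ell,h}=\begin{cases}V_h/s_\ell&\text{if }h\ge1,\\ 1&\text{if }h=0,\end{cases}
\qquad\qquad\ld_{\ell,h}=\frac{4m_\ell}{u_{\ell,h}}.
\]
We have $u_{\ell,h}\ge1$, and $\ld_{\ell,h}$ is nonincreasing in $h$. Moreover $\ld_{\ell,\ell}\le4$, and $\ld_{\ell,h}\ge2V_\ell/V_h\ge2^{\ell-h+1}$ for $h\ge1$.

\subsection{Linear Relaxation}

A \emph{pattern} is a nonempty multiset $K$ of at most $k$ class indices, in which no index occurs more than twice. There are at most $3^L=m^{O(1)}$ patterns. A reservation induces for job $j$ the pattern with $\min(2,|\sg(j)\cap C_\ell|)$ copies of $\ell$.

For $\ell\in K$, define the \emph{backup class} $h(K,\ell)$ to be $\ell$ if $\ell$ occurs twice. Otherwise it is the largest index of $K$ below $\ell$, or $0$ if there is none. Let $\ell^+$ be the smallest index of $K$ above $\ell$, with $s_{\ell^+}=0$ if there is none. Following~\cite{AGI26}, we split a job into truncated parts and an exceptional part:
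\[
X_{j,K,\ell}=\frac{P_j}{s_\ell}\,\bone(s_{\ell^+}\le P_j<s_\ell),\qquad
X^{\ex}_{j,K}=\frac{P_j}{s_{\min K}}\,\bone(P_j\ge s_{\min K}).
\]
Our LP has variables $x_{j,K}\ge0$ with $\sum_Kx_{j,K}=1$ for every job $j$, and the constraints
\begin{align}
\sum_{j,K}\E[X^{\ex}_{j,K}]\,x_{j,K}&\le1,\label{eq:exc}\\
\sum_{j}\ \sum_{K\ni\ell:\ h(K,\ell)\le h}\beta_{\ld_{\ell,h}}(X_{j,K,\ell})\,x_{j,K}&\le230\,m_\ell\qquad\forall\,\ell\in[L],\ 0\le h\le\ell.\label{eq:eff}
\end{align}

\begin{lemma}\label{lem:lp}
If $\OPT_k\le1/4$, then the LP is feasible.
\end{lemma}
\begin{proof}
Let $x$ indicate the patterns induced by an optimal reservation, and let $Z$ be its optimal second-stage makespan. Then $\Pr[Z<1]\ge3/4$. Each exceptional part is at most $Z$, so Lemma~\ref{lem:exc} gives~\eqref{eq:exc}.

Suppose that~\eqref{eq:eff} fails for $(\ell,h)$. For each job $j$ counted in this constraint, write $X_j$ for its truncated part in class $\ell$. When $Z<1$, a job with $X_j>0$ cannot run in a class slower than $C_\ell$.

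If $h=\ell$, then $\ld_{\ell,\ell}\le4$ gives $\E[\sum_jX_j]>115m_\ell$. But $Z<1$ forces $\sum_jX_j\le V_\ell/s_\ell\le2m_\ell$. The variance of the sum is at most its mean, so by Chebyshev's inequality this has probability less than $3/4$, a contradiction.

Now let $h<\ell$. Each counted job reserves exactly one machine of $C_\ell$, and its faster machines all lie in $C_1\cup\dots\cup C_h$. Split the counted jobs of each machine of $C_\ell$ into groups of total effective size in $(6,7]$, leaving a remainder of at most $6$. This creates more than $(230-6)m_\ell/7=32m_\ell$ groups. Call a group \emph{heavy} if its $X_j$ sum to at least $2$. By Lemma~\ref{lem:eff}(ii), the number $H$ of heavy groups has mean more than $16m_\ell/\ld_{\ell,h}=4u_{\ell,h}\ge4$. The groups are independent, so Chebyshev's inequality gives $\Pr[H<u_{\ell,h}]\le4/9$.

When $Z<1$, a machine with $t\ge1$ heavy groups must send volume at least $(2t-1)s_\ell\ge ts_\ell$ to $C_1\cup\dots\cup C_h$. For $h\ge1$ these classes process volume less than $V_h$, and for $h=0$ there are no such classes. In both cases $Z<1$ implies $H<u_{\ell,h}$, again a contradiction.
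\end{proof}

\subsection{Rounding a Fractional Choice of Patterns}

Let $U=\sum_j\E[P_j]/s_1$, so that $U/m\le\OPT_k\le U$. We divide all sizes by $2^iU/m$ for the least integer $i\ge0$ that makes the LP feasible. By Lemma~\ref{lem:lp}, the divisor is at most $8\,\OPT_k$. It now suffices to find a $k$-reservation of cost $O(1)$.

We use the following special case of~\cite[Corollary~11]{LOSZ20}. Suppose that $x$ fractionally assigns each job to one of its options and satisfies packing constraints whose matrix is nonnegative, with column sums at most $\nu$. Then we can find in polynomial time an integral assignment that exceeds each right-hand side by at most $\nu$ and does not increase a given linear objective.

Take the left side of~\eqref{eq:exc} as the objective, and divide~\eqref{eq:eff} by $m_\ell$. The column sums are at most $\sum_\ell(\ell+1)/2^{\ell-1}\le6$. We obtain patterns $K_j$ with $\sum_j\E[X^{\ex}_{j,K_j}]\le1$.

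An \emph{item of class $\ell$} is a pair $e=(j,\ell)$ with $\ell\in K_j$. We write $X_e=X_{j,K_j,\ell}$, $\mu_e=\E[X_e]$, $h_e=h(K_j,\ell)$ and $\ld_e=\ld_{\ell,h_e}$. Items of one class belong to distinct jobs, so they are independent. The rounding guarantees
\begin{equation}\label{eq:rounded}
\sum_{e\text{ of class }\ell:\ h_e\le h}\beta_{\ld_{\ell,h}}(X_e)\le236\,m_\ell\qquad\forall\,\ell\in[L],\ 0\le h\le\ell.
\end{equation}

\subsection{From Patterns to Machines}

For $1\le h\le\ell$, give each machine of $C_h$ exactly $s_h/(2^{\ell-h}s_\ell)$ \emph{$\ell$-slots}. This number is a positive integer. The number $N_{\ell,h}$ of $\ell$-slots in $C_h$ is at most $m_\ell$, and
\begin{equation}\label{eq:slots}
N_{\ell,h}=\frac{m_hs_h}{2^{\ell-h}s_\ell}\ge\frac{u_{\ell,h}}{2^{\ell-h+1}}\ge\frac{4m_\ell}{\ld_{\ell,h}^2}.
\end{equation}

Each item $e$ of class $\ell$ will get a \emph{home} $a_e\in C_\ell$. If $h_e\ge1$, it will also get an $\ell$-slot $v_e$ on a machine of $C_{h_e}$. Choosing $v_e$ inserts an edge $a_ev_e$ of weight
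\[
w_e=\mu_e\ld_e^{-11}
\]
into a bipartite multigraph $G_\ell$, whose two sides are $C_\ell$ and the set of all $\ell$-slots. We will keep all weighted degrees at most $1/2$. If $W$ is the current weighted adjacency matrix of $G_\ell$, then $\Gamma=(I-W)^{-1}=\sum_{t\ge0}W^t$ has row sums at most $2$. The entry $\Gamma(a,v)$ is the total weight of all walks from $a$ to $v$, where the weight of a walk is the product of its edge weights.

At any point of the algorithm, we use the following terms.
\begin{itemize}
\item A machine $i\in C_\ell$ is \emph{light} for an item $e$ of class $\ell$ if the items $e'$ that already have home $i$ satisfy $\sum_{e'}\beta_{\ld_e}(X_{e'})\le944$.
\item An $\ell$-slot $v$ in $C_{h_e}$ is \emph{admissible} for an item $e$ of class $\ell$ if its weighted degree is at most $0.49$ and $\Gamma(a_e,v)\le2\ld_e^2/m_\ell$.
\end{itemize}
The condition on $\Gamma$ is a weighted analogue of joining only distant vertices, as in greedy constructions of graphs of high girth~\cite{Cha03}.

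\paragraph{Algorithm.} For $h=L,L-1,\dots,1$, do the following.
\begin{enumerate}
\item Go through the items $f=(j,h)$ of class $h$ in nondecreasing order of $h_f$. Job $j$ has at most one item $e$ of a class $\ell>h$ with $h_e=h$. If it has one, let $v_e$ be a slot that is admissible for $e$ and lies on a machine that is light for $f$, and let $a_f$ be that machine. Otherwise let $a_f$ be any machine that is light for $f$.
\item For each item $e$ of class $h$ with $h_e=h$ in turn, let $v_e$ be any slot that is admissible for $e$.
\end{enumerate}
Job $j$ reserves the homes of its items and the machines of their slots. Step 1 uses one machine for each distinct index in $K_j$, and Step 2 uses one for each repeated index. So the result $\sg$ is a $k$-reservation.

\begin{lemma}\label{lem:greedy}
The required choices always exist, and all weighted degrees stay at most $1/2$. For every $i\in C_\ell$ and $0\le h\le\ell$,
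\begin{equation}\label{eq:machine}
\sum_{e:\ a_e=i,\ h_e\le h}\beta_{\ld_{\ell,h}}(X_e)\le945.
\end{equation}
\end{lemma}
\begin{proof}
We use induction over the steps. For~\eqref{eq:machine}, let $e$ be the last item placed among those in the sum. Machine $i$ was light for $e$, and $\ld_e\ge\ld_{\ell,h}$. So the earlier items contribute at most $944$, and $e$ contributes at most $1$. Taking $h=\ell$ gives $\sum_{e:a_e=i}\mu_e\le945$. Hence a home has weighted degree at most $945\cdot2^{-11}<1/2$. A slot has weighted degree at most $0.49+2^{-11}<1/2$.

When an item $f$ is placed, all earlier items of its class have backup class at most $h_f$. By~\eqref{eq:rounded}, at most a quarter of the machines in that class are not light for $f$.

Now consider the $N=N_{\ell,h_e}$ candidate slots for an item $e$ of class $\ell$. They are spread evenly over the machines, so in Step 1 at most $N/4$ of them lie on machines that are not light. By~\eqref{eq:rounded} and~\eqref{eq:slots}, their average weighted degree is at most $236m_\ell\ld_e^{-11}/N\le59\cdot2^{-9}$. So at most $N/4$ have weighted degree above $0.49$. Finally, the row $\Gamma(a_e,\cdot)$ sums to at most $2$, so at most $N/4$ have $\Gamma(a_e,v)>8/N$, and $8/N\le2\ld_e^2/m_\ell$. A suitable slot therefore exists.
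\end{proof}

The algorithm is deterministic, and it runs in polynomial time because $\Gamma$ is a matrix inverse.

\subsection{Cost of the Reservation}

Let $T=945+3\cdot78$. An item $e$ with $h_e\ge1$ \emph{spills} if the realized values $X_{e'}$ of the items placed on $a_e$ before $e$ sum to at least $T$. Those items have $h_{e'}\le h_e$. So by~\eqref{eq:machine} and Lemma~\ref{lem:eff}(i), $e$ spills with probability at most $\ld_e^{-78}$.

Given the sizes, \emph{sample} each item $e$ independently with probability $X_e$. Let $H_\ell\subseteq G_\ell$ consist of the edges whose items spill and are sampled. Let $D_\ell$ be its density, treating each vertex of $G_\ell$ as a separate machine.

\begin{lemma}\label{lem:dense}
We have $\Pr[D_\ell>5]\le2/m_\ell$ and $\E[(D_\ell-5)^+]=O(m_\ell^{-1/2})$.
\end{lemma}
\begin{proof}
We first claim that if $F\subseteq G_\ell$ has at most six edges at each home, then
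\begin{equation}\label{eq:product}
\Pr[F\subseteq H_\ell]\le\prod_{e\in F}\mu_e\ld_e^{-13}=\prod_{e\in F}w_e\ld_e^{-2}.
\end{equation}
Different homes are independent, so consider a single home. Let $e_1,\dots,e_r$ be its items in $F$, in the order in which they were placed there. For all of them to be in $H_\ell$, item $e_1$ must spill and each $e_i$ must be sampled. These $r+1$ events are independent, since the first depends only on items placed before $e_1$. Their joint probability is at most $\ld_{e_1}^{-78}\prod_i\mu_{e_i}$. As $\ld_{e_1}\ge\ld_{e_i}$ and $r\le6$, the claim follows.

Suppose $D_\ell>5$. Take a minimal vertex set $R$ with $|R|\ge2$ that spans at least $5(|R|-1)$ edges of $H_\ell$, and keep exactly that many. Every nonempty $R'\subseteq R$ then spans at most $5(|R'|-1)$ edges. By the theorem of Nash-Williams~\cite{NW64}, the edges split into five forests, and by counting these are spanning trees of $R$. The union of the first two contains a cycle, and so does the union of the next two. (Two parallel edges count as a cycle.)

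Call the home of the last-inserted edge of a cycle its \emph{anchor}. The fifth tree contains a path, possibly empty, between the anchors of our two cycles. The cycles and the path are edge-disjoint and together have degree at most six, so~\eqref{eq:product} applies to their union.

We take a union bound over all such structures in $G_\ell$. A cycle with last edge $e$ consists of $e$ and a path of earlier edges from $a_e$ to $v_e$. Since $v_e$ was admissible, the right side of~\eqref{eq:product}, summed over these cycles, is at most $w_e\ld_e^{-2}\cdot2\ld_e^2/m_\ell=2w_e/m_\ell$. Summed over all cycles with a given anchor, it is at most $1/m_\ell$. With $\Gamma$ now referring to the final graph, we get
\[
\Pr[D_\ell>5]\le\sum_{i,i'\in C_\ell}\frac1{m_\ell}\,\Gamma(i,i')\,\frac1{m_\ell}\le\frac2{m_\ell}.
\]

Finally, $D_\ell$ is at most the largest number of sampled items that share a home. At each home, this number is a sum of independent indicators with total mean at most $945$, so its fourth moment is $O(1)$. Thus $\E[D_\ell^4]=O(m_\ell)$. H\"older's inequality gives $\E[D_\ell\,\bone(D_\ell>5)]=O(m_\ell^{1/4}m_\ell^{-3/4})$.
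\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:related}]
We exhibit a consistent assignment of expected makespan $O(1)$. A job of positive size has exactly one nonzero part, so it suffices to place the parts. There are four kinds.

\emph{Exceptional parts} go to the job's fastest reserved machine. Their expected load, summed over all machines, is at most $1$.

\emph{Items with $h_e=0$} stay at home. Recall that $\ld_{\ell,0}=4m_\ell$. By~\eqref{eq:machine} and Lemma~\ref{lem:eff}(i), for $t\ge2$ they load some machine above $945+3t$ with probability at most $\sum_\ell m_\ell(4m_\ell)^{-t}\le2\cdot4^{-t}$. So their expected makespan is $O(1)$.

\emph{Other items that do not spill} also stay at home. They add at most $T+1$ to any load.

\emph{Items that spill} go to their home or to the machine of their slot. Put $D=6+\sum_\ell\E[(D_\ell-5)^+\mid P]$. For each $\ell$, apply Lemma~\ref{lem:sample} with $g=1$ to the spilled items of class $\ell$. It orients their edges so that each vertex of $G_\ell$ receives items whose values $X_e$ sum to at most $D$. A machine of $C_h$ gets load at most $D$ as a home. Through its slots it gets at most
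\[
\sum_{\ell\ge h}\frac{s_h}{2^{\ell-h}s_\ell}\cdot\frac{Ds_\ell}{s_h}\le2D.
\]
By Lemma~\ref{lem:dense} and $m_\ell\ge2^{\ell-1}$, we have $\E[D]=O(1)$.
\end{proof}

\section{Price of Reservation Bounds for Restricted Machines}

We prove Theorem~\ref{thm:restricted} in this section.

\subsection{Lower Bound}
The machines are the nodes of a complete binary tree with $2^h$ leaves, where $h$ is largest such that $2^{h+1}-1\le m$. Any remaining machines are unused. Each leaf has $n=(h+1)^{k+1}$ jobs, which may run on the $h+1$ nodes of its path to the root. Each job has size $1$ with probability $1/n$, and size $0$ otherwise.

Consider the adaptive policy that sends each job to its lowest allowed node of load less than $3$, or to the root if there is none. Let $N_v$ count the unit jobs from leaves under $v$ that end up at $v$ or above. At a leaf, $\E[2^{N_v}]=(1+1/n)^n\le\euler$. At a node $v$ with children $v'$ and $v''$, we have $N_v=(N_{v'}-3)^++(N_{v''}-3)^+$, and the two terms are independent. By induction, $\E[2^{N_v}]\le(1+\euler/8)^2\le\euler$. So the root has expected load at most $\log_2\euler<2$. All other loads are at most $3$, and hence $\OPTAD\le5$.

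Now fix a $k$-reservation. The jobs of one leaf have at most $(h+1)^k$ possible reserved sets, so $h+1$ of them reserve the same set. Choose $t=\lfloor h/((k+1)\log_2(h+1))\rfloor$ of these. They all have size $1$ with probability $n^{-t}\ge2^{-h}$, independently for different leaves. With probability at least $1-1/\euler$ this happens at some leaf, and then the makespan is at least $t/k$. This gives the claimed bound when $t\ge1$. When $t=0$, the bound follows from $\OPT_k=\Omega(1)$.

\subsection{Upper Bound}
We show that $\OPT_1=O(\log m/\log\log m)\cdot\OPT_m$. Scale so that $\OPT_m=1/4$. By Lemma~\ref{lem:exc}, the parts $P_j\bone(P_j\ge1)$ have total expectation at most $1/3$. Let $X_j=P_j\bone(P_j<1)$, and let $\pi$ be the optimal omniscient assignment. For jobs with $\E[X_j]>0$, put $x_{ij}=\E[X_j\bone(\pi(j)=i)]/\E[X_j]$.

For the sizes $\E[X_j]$, this is a fractional assignment of makespan at most $1/4$. Rounding it gives a $1$-reservation in which the $X_j$ on each machine have total mean at most $5/4$. A Chernoff bound and a union bound over the machines show that their expected makespan is $O(\log m/\log\log m)$. This completes the proof of Theorem~\ref{thm:restricted}.\qed

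\section{Hardness of Approximation for Unrelated Machines}

We prove Theorem~\ref{thm:unrelated} in this section. Fix a large integer $c$. A \emph{rainbow} $c$-coloring of a hypergraph is one in which every edge contains all $c$ colors. A hypergraph is \emph{$c$-colorable} if some $c$-coloring has no monochromatic edge.

\begin{theorem}[Follows from the main theorem of~\cite{GL18}]\label{thm:gl}
For every $c\ge2$ there are constants $r$ and $\eta>0$ for which the following is NP-hard. Given a hypergraph whose edges have size at most $r$ and may be repeated, distinguish the case that it has a rainbow $c$-coloring from the case that every $c$-coloring leaves at least an $\eta$ fraction of the edges monochromatic.
\end{theorem}

We need bounded degrees, which we obtain by a standard expander replacement.

\begin{lemma}\label{lem:bounded}
For every $c\ge2$ there are constants $r$ and $\Delta$ such that, for hypergraphs with edge sizes at most $r$ and degrees at most $\Delta$, it is NP-hard to distinguish those with a rainbow $c$-coloring from those that are not $c$-colorable.
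\end{lemma}
\begin{proof}
Start from Theorem~\ref{thm:gl}. Replace each vertex $v$ by the \emph{cloud} of pairs $(v,e)$ with $e\ni v$. On each cloud, put a regular multigraph of constant degree $\Delta_0$ whose nontrivial normalized eigenvalues are at most $\xi$ in absolute value, where $c\xi^2<\eta/r$ (see~\cite{HLW06}). By the expander mixing lemma, if a set has density at least $1/c$ in a cloud, then less than an $\eta/r$ fraction of the cloud has no neighbor in it. For each edge $e$, create all edges obtained by choosing one neighbor of $(v,e)$ for each $v\in e$. The new degrees are at most $\Delta_0^r$, and a rainbow coloring lifts to the clouds.

In the other case, take any $c$-coloring of the new hypergraph, and give each $v$ the most frequent color in its cloud. Less than an $\eta$ fraction of the old edges $e$ have a pair $(v,e)$ with no neighbor of the color of $v$. So some monochromatic old edge has no such pair, and it yields a monochromatic new edge.
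\end{proof}

\subsection{Selecting Intervals}

Take a hypergraph as in Lemma~\ref{lem:bounded}. We grow a rooted tree $T_v$ for each vertex $v$, starting from a single root. For $i=1,\dots,c$, consider every edge $e$ and every tuple $(u_v)_{v\in e}$ in which $u_v$ is a node of depth $i-1$ in $T_v$. For each of them, create a \emph{task} of layer $i$, and give each $u_v$ a new child that belongs to this task.

If each tree has at most $t$ nodes of depth $i-1$, then each has at most $\Delta t^r$ nodes of depth $i$. Hence every tree has at most $d$ leaves for some constant $d$, and the number $n$ of tasks is polynomial. Number the leaves of each tree from left to right, and identify each node with the interval $[a,b]\subseteq[1,d]$ of the leaves below it.

A \emph{selection} picks one node belonging to each task. It is \emph{congested} if in some tree, $c$ selected nodes have intervals with a common point.

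\begin{lemma}\label{lem:select}
If the hypergraph has a rainbow $c$-coloring, then some selection has pairwise disjoint intervals in each tree. If it is not $c$-colorable, then every selection is congested.
\end{lemma}
\begin{proof}
In the first case, let each task of layer $i$ pick its node in the tree of a vertex of color $i$. The selected nodes in any one tree have the same depth, so their intervals are disjoint.

For the second case, fix a selection. Let $U_i$ be the set of vertices $v$ such that $T_v$ has a path from the root to depth $i$ whose non-root nodes are all selected. Thus $U_0$ is the whole vertex set. If an edge $e$ lies in $U_{i-1}$, then the ends of these paths define a task of layer $i$, whose selected node puts a vertex of $e$ into $U_i$. So no edge lies in $U_{i-1}\setminus U_i$. If $U_c$ were empty, these $c$ sets would form a coloring with no monochromatic edge. Hence some root-to-leaf path has $c$ selected nodes.
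\end{proof}

\subsection{Encoding Intervals as Stochastic Jobs}

Put
\[
Q=8crnd^2,\qquad\varepsilon_t=Q^{-(c+1)^t},\qquad N=1/\varepsilon_{d+1},\qquad\gamma_t=\frac1{Nnd\,\varepsilon_{t+1}}.
\]
Then $N$ is polynomial in $n$, the $\gamma_t$ are increasing, and $\varepsilon_t^{\,c}\ge Q\varepsilon_{t+1}$.

The \slbr{} instance consists of $N$ \emph{copies} and $k-1$ shared machines $z_1,\dots,z_{k-1}$. Each copy has a machine for every vertex and a job for every task. The jobs are independent. The job of a task with edge $e$ has the following mutually exclusive outcomes, where vertices refer to the job's own copy and every unspecified processing time is $2kc$.
\begin{itemize}
\item For each $v\in e$, let $[a,b]$ be the task's node in $T_v$. With probability $\varepsilon_a$, the job takes time $1$ on $v$, time $\gamma_b$ on $z_1$, and time $0$ on the other vertices of $e$.
\item The remaining probability, which is at least $1/2$, is split equally among $k$ outcomes, one for each of the sets $e,\{z_1\},\dots,\{z_{k-1}\}$. In that outcome, the job takes time $0$ on that set.
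\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:unrelated}]
If the reservation of some job misses one of its $k$ sets, then the cost is at least $2kc/(2k)=c$. Otherwise each job reserves $z_1,\dots,z_{k-1}$ and exactly one vertex $v$ of its edge. We call such a reservation \emph{normal}. It amounts to a selection in each copy. Call a job \emph{active} if the outcome associated with its reserved vertex $v$ occurs. An inactive job can always be run in time $0$.

Suppose there is a rainbow $c$-coloring. Use the selection with disjoint intervals in every copy. Each vertex machine keeps the active job with the rightmost interval, and sends its other active jobs to $z_1$. A job with interval $[a,b]$ is sent only if one of at most $d$ jobs whose intervals start after $b$ is active. This has probability at most $d\varepsilon_{b+1}$, so the job adds at most $d\varepsilon_{b+1}\gamma_b=1/(Nn)$ to the expected load of $z_1$. There are $Nn$ jobs, so $\OPT_k\le2$.

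Next consider a normal reservation that is congested in every copy. There is a point $t\in[d]$ such that in at least $N/d$ copies, some machine is reserved by $c$ jobs whose intervals contain $t$. In each such copy, these $c$ jobs are all active with probability at least $\varepsilon_t^{\,c}$. The number of copies in which this happens is a sum of independent indicators, with mean at least $M=NQ\varepsilon_{t+1}/d\ge8$. By Chebyshev's inequality, it is at least $M/2$ with probability at least $1/2$.

In that event, either a machine other than $z_1$ has load at least $c$, or each of these copies sends to $z_1$ a job that takes time at least $\gamma_t$. In the latter case $z_1$ has load at least $M\gamma_t/2=Q/(2nd^2)\ge c$. So the reservation costs at least $c/2$.

Therefore, given a rainbow-colorable hypergraph, an algorithm with approximation ratio less than $c/4$ returns a normal reservation that has an uncongested copy. This property can be checked in polynomial time. By Lemma~\ref{lem:select}, it is impossible when the hypergraph is not $c$-colorable. Since $c$ is arbitrary, Lemma~\ref{lem:bounded} completes the proof.
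\end{proof}

\section{Conclusions}

On identical machines, three reservations per job already achieve the asymptotically best price available with any constant number of them. We have not determined the price of two reservations, which lies between $2-o(1)$ and $5/2+o(1)$. Our proof for three reservations needs two choices outside the doubly loaded machines, so a new idea seems necessary to close this gap.

For $k\ge2$, a constant-factor approximation exists on related machines and is NP-hard on unrelated machines. Restricted machines remain open in this respect. Theorem~\ref{thm:restricted} shows that neither $\OPT_m$ nor $\OPTAD$ can serve as the lower bound for such an algorithm.

\end{document}
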